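\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof}: }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\vp}{\hat\varphi}
\newcommand{\gr}{\varphi_{\rm g}}
\newcommand{\AEu}{A_{\rm E}}
\newcommand{\qE}{q_{\rm E}}
\newcommand{\qM}{q_{\rm M}}
\newcommand{\qD}{q_{\rm D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\OO}{\mathcal O}

\title{Exponential fall-off of bound states of semi-relativistic
Pauli-Fierz models with a massless particle}
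\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use functional integrals to study the spatial decay of low energy states of
$$H=\sqrt{(p-\alpha A)^2+m^2}-m+V+H_{\rm rad},\qquad m\ge0 .$$
For $m=0$ and a decaying potential the known bound is polynomial, and this is
the true behavior at $\alpha=0$. We prove that for every $\alpha\neq0$ the decay
is exponential, both in $L^2$ and pointwise. This holds on every spectral
subspace below the ionization threshold, and it fails above the threshold.
For $m=0$ the decay exponent of the ground state is shown to be
$(1+o(1))|\alpha|\sqrt{(d-1)/2}\,\|\vp/\sqrt\omega\|$ as $\alpha\to0$, where
$\vp$ is the ultraviolet cutoff function. We also show that the massless
hydrogen like atom satisfies the binding condition for all $\alpha\ne0$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Preliminary}
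The semi-relativistic Pauli-Fierz (SRPF) model couples a spinless particle of
mass $m\geq0$ in $\R^d$, $d\ge3$, to a quantized radiation field $A$ with
cutoff function $\vp$. Without the field, the fall-off of bound states depends
on whether $m$ vanishes. It is exponential for $m>0$, and polynomial for $m=0$
because of the long jumps of the Cauchy process \cite{cms90}.

Hiroshima \cite{hir14} constructed a Feynman-Kac type formula for the SRPF model
and used it to carry these upper bounds over to all values of the coupling
constant $\alpha$. The proof estimates the phase factor in the formula by its
modulus, so the bounds do not see the field. The present paper measures the
effect of this phase factor. We find that it damps long jumps exponentially, as
if the particle had acquired a mass of order $|\alpha|$.

\subsection{Ionization threshold and known results}
Let $P_E=1_{(-\infty,E]}(H)$ and $E_0=\inf\spec(H)$. Put
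$V_\infty=\lim_{R\to\infty}\operatorname{ess\,inf}_{|x|>R}V(x)$. The ionization
threshold is $\Sigma=\lim_{R\to\infty}\Sigma_R$, where
\begin{equation}
\Sigma_R=\inf\{(\Psi,H\Psi)\,|\,\|\Psi\|=1,\ \Psi(x)=0\text{ for }|x|<R\}
\end{equation}
in the sense of forms. In non-relativistic quantum electrodynamics $\Sigma$
separates exponentially localized spectral subspaces from non-localized ones
\cite{gri04}. For the SRPF model the following is known.

Let $V$ be of relativistic Kato-class and let $\Phi_{\rm b}$ be a bound state
with eigenvalue $E$ such that $\lim_{|x|\to\infty}V_-(x)+E<0$. By
\cite[Theorem 5.12 (1)]{hir14},
\begin{equation}\label{old}
\|\Phi_{\rm b}(x)\|\le c\,(1+|x|)^{-d-1}\quad(m=0),\qquad
\|\Phi_{\rm b}(x)\|\le c\,e^{-c'|x|}\quad(m>0).
\end{equation}
For $m>0$ and spin $1/2$, exponential localization in the $L^2$ sense below
$\Sigma$ is proven in \cite{ms10,km11,km12}, with rates smaller than $m$.
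Ground states for $m=0$ are constructed in \cite{hhs21}. Pointwise lower bounds
for the non-relativistic model are given in \cite{ht26}. We know of no
improvement of \eqref{old} for $m=0$.

For confining potentials, \cite[Theorem 5.12 (2)]{hir14} states an exponential
bound for all $m\ge0$ and all $\alpha$. The exit time estimate in its proof
requires $m>0$, and for $m=\alpha=0$ the statement does not hold; see
\cite{kk10} or Theorem \ref{lower} below. We do not use this statement. For
$\alpha\ne0$ it follows from (a) below.

\subsection{Main results}
Let $\omega(k)=|k|$ and
\begin{equation}\label{M}
M=\sqrt{\tfrac{d-1}2}\,\|\vp/\sqrt\omega\| ,
\end{equation}
so that $M^2$ is the vacuum expectation of $|A(x)|^2$. Let $\alpha\ne0$ and
$m\ge0$. The admissible potentials (Definition \ref{class}) include those of
\cite[Theorem 5.12]{hir14} and the subcritical Coulomb potential. We prove
(a)--(d).
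\begin{description}
\item[(a)] If $E<\Sigma$, then $e^{\kappa|x|}P_E$ is bounded for some $\kappa>0$,
and all vectors in ${\rm Ran}P_E$ decay exponentially pointwise. If $E>\Sigma$,
then ${\rm Ran}P_E$ is not localized (Theorems \ref{main} and \ref{pointwise}).
\item[(b)] For each $\epsilon\in(0,1)$ there is
$\alpha_\epsilon=\alpha_\epsilon(d,\vp)>0$ such that, with
\begin{equation}\label{mstar}
m_*^2=m^2+(1-\epsilon)M^2\min\{\alpha^2,\alpha_\epsilon^2\},
\end{equation}
the operator $e^{\kappa|x|}P_E$ is bounded whenever
$\kappa^2+(E+m-V_\infty)_+^2<m_*^2$ (Theorem \ref{rate}).
\item[(c)] Suppose that $\vp/\omega\in L^2$ and $V_+$ grows subexponentially.
Then the decay exponent $\kappa(\gr)$ of a ground state is at most
$\sqrt{m^2+\alpha^2M^2}+O(\alpha^2)$. If $m=0$ and
$\inf\spec(|p|+V)<V_\infty$, then
$\kappa(\gr)/|\alpha|\to M$ as $\alpha\to0$
(Theorem \ref{lower} and Corollary \ref{limit}).
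\item[(d)] The binding condition $E_0<\Sigma$ holds for the Coulomb potential,
also when $m=0$ (Theorem \ref{binding}).
\end{description}
Thus (a) replaces the polynomial bound in \eqref{old} by an exponential one and
extends it to the optimal range of energies. The condition in (b) is the
classical one for $\sqrt{p^2+m_*^2}-m+V$, with $m_*>m$. By (c) the decay is not
faster than exponential, and the constant $M$ in (b) cannot be increased.

We outline the proofs and the ideas that they borrow.

{\bf (a), (b)} We condition the Euclidean field on its values at the initial
and the final time. What remains dominates a smooth classical Gaussian field
$a(s,x)$, and the problem reduces to the evolution generated by
$\sqrt{(p-\beta a(s))^2+m^2}$ on $L^2(\R^d)$. Any $\beta\le|\alpha|$ may be used,
which is why weak coupling estimates give results for all $\alpha$.
On most large cubes the lowest Neumann eigenvalue of $(p-\beta a(s))^2$ is
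nearly $\beta^2M^2$ or larger. An Agmon type estimate in space-time and a
Peierls argument then give exponential decay.

Neumann bracketing for random magnetic fields is familiar from the study of
Lifshitz tails \cite{nak00}. Agmon's method \cite{agm82} has been combined with
first passage percolation for scalar random potentials in \cite{ap21,dgm23}.
The limit in (c) is analogous to the weak disorder asymptotics of Lyapunov
exponents \cite{kmz11}. The comparison Hamiltonian in Section \ref{sec5} follows
\cite{bfs98,gri04}.

{\bf (c)} As in \cite{ht26}, we start from the positivity of the integrand after
a rotation by $e^{i\pi N/2}$. We then estimate the contribution of a single
long jump by a Girsanov transformation and Jensen's inequality.

{\bf (d)} The damping of long jumps reduces the energy cost of localization in a
ball of radius $R$ from $O(R^{-1})$ to $O(R^{-2})$. The Coulomb attraction
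outweighs this cost. We average over the centers of localization as in
\cite{ll03}.

\medskip
Section \ref{sec2} fixes the model. Section \ref{sec3} contains the reduction to
a classical field and Section \ref{sec4} the Agmon type estimate. Assertions (a)
and (b) are proven in Section \ref{sec5}, (c) in Section \ref{sec6} and (d) in
Section \ref{sec7}. Section \ref{sec8} lists what remains open. Two technical
lemmas are proven in the appendices.

\section{Semi-relativistic Pauli-Fierz model}\label{sec2}
\subsection{The model in function space}
We use the setting of \cite[Sections 2 and 3]{hir14}. Let
$D(k)=1-k\otimes k/|k|^2$. For $\R^d$-valued $L^2$-functions $f$ on $\R^d$ and
on $\R^{1+d}$, respectively, put
$$\qM(f)=\frac12\int|D(k)\hat f(k)|^2dk,\qquad
\qE(f)=\frac12\int|D(k)\hat f(k_0,k)|^2dk_0dk .$$
Let $A(f)$ and $\AEu(f)$ be the centered Gaussian fields with these variances,
defined on probability spaces $\mathscr Q$ and $\mathscr Q_{\rm E}$. The
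isometries $j_t:L^2(\R^d)\to L^2(\R^{1+d})$ commute with multipliers in $k$ and
satisfy $j_s^*j_t=e^{-|t-s|\omega}$. Their second quantizations are the
isometries $J_t:L^2(\mathscr Q)\to L^2(\mathscr Q_{\rm E})$. The state space is
$\mathscr H=L^2(\R^d;L^2(\mathscr Q))$. We write $N$ for the number operator and
$h=\sqrt{p^2+m^2}-m$.

\begin{assumption}\label{ass}
{\rm Throughout, $\vp\not\equiv0$, $\overline{\vp(k)}=\vp(-k)$ and
$\vp/\sqrt\omega\in L^2(\R^d)$. We set $\lambda=(\vp/\sqrt\omega)^\vee$.}
\end{assumption}

\begin{definition}\label{class}
{\rm $V=V_+-V_-$ belongs to $\mathscr V$ if $V_+\in L^1_{\rm loc}(\R^d)$, $V_-$
is form bounded with respect to $|p|$ with relative bound less than one, and
$V_\infty\in(-\infty,\infty]$.}
\end{definition}

\subsection{Feynman-Kac type formula}
Let $(B_r)_{r\ge0}$ be a $d$-dimensional Brownian motion. Let $(T_t)_{t\ge0}$ be
an independent subordinator with
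$\E[e^{-uT_t}]=e^{-t(\sqrt{2u+m^2}-m)}$. The density of $T_t$ is
\begin{equation}\label{density}
\rho_t(s)=(2\pi)^{-1/2}\,t\,e^{tm}s^{-3/2}e^{-(t^2/s+m^2s)/2},\qquad s>0 .
\end{equation}
The process $X_t=B_{T_t}$ has the semigroup $e^{-th}$, and $\E^x$ refers to
$X_0=x$. The current $I[0,t]$ is the limit in probability of
\begin{equation}\label{current}
I_\nu=\sum_j j_{t_j}\bigoplus_{\mu=1}^d
\int_{T_{t_j}}^{T_{t_{j+1}}}\lambda(\cdot-B_r)\,dB_r^\mu
\end{equation}
along dyadic subdivisions $(t_j)$ of $[0,t]$. For integer $t$ we may and do take
$t_j=j2^{-\nu}$. The current $I[s,t]$ is defined likewise, and it is additive in
the interval. For a functional $G\ge0$ of the path $(X_s)_{0\le s\le t}$ put
$$\langle G\rangle_t(\Phi,\Psi)=\int dx\,\E^x\Big[G\,
\big(J_0\Phi(X_0),e^{-i\alpha\AEu(I[0,t])}J_t\Psi(X_t)\big)\Big].$$
We use three facts.
\begin{description}
\item[(F1)] $\langle1\rangle_t$ is the form of a strongly continuous symmetric
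semigroup $e^{-tH_0}$ \cite[Theorem 5.2]{hir14}. If also
$\omega^{3/2}\vp\in L^2$, then $H_0$ is the form sum of
$\sqrt{(p-\alpha A)^2+m^2}-m$ and $H_{\rm rad}$ \cite[Lemma 3.9]{hir14}.
\item[(F2)] For $V\in\mathscr V$ the form sum $H=H_0\,\dot+\,V_+\,\dot-\,V_-$
satisfies
$$(\Phi,e^{-tH}\Psi)=\big\langle e^{-\int_0^tV(X_s)ds}\big\rangle_t(\Phi,\Psi).$$
A product of such semigroups and of bounded functions of $x$ is represented by
the product of the corresponding functionals. See
\cite[Theorem 3.15 and Corollary 3.18]{hir14}. The passage from $V=0$ to
$V\in\mathscr V$ uses only the Trotter formula and monotone convergence, so
Assumption \ref{ass} suffices.
\item[(F3)] Let $\Theta=e^{i\pi N/2}$. For real $f$ and $t>0$ the operator
$\Theta J_0^*e^{-i\alpha\AEu(f)}J_t\Theta^{-1}$ improves positivity
\cite{hir00}. Hence a ground state $\gr$ can be chosen with $\Theta\gr>0$
\cite[Corollary 6.2]{hir14}.
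\end{description}
By (F2), $H$ agrees with the operators $H_{\rm qf}$ and $H_{\rm K}$ of
\cite{hir14} whenever these are defined. The letter $c$ denotes positive
constants that may change from line to line.

\section{Comparison with a classical random field}\label{sec3}
\subsection{An improved diamagnetic inequality}
Fix $t>0$. Let $\qD(f)=\inf_{u,u'}\qE(f-j_0u-j_tu')$. For $f,g\ge0$ in
$L^2(\R^d)$ put
$$[G]_t(f,g)=\int dx\,\E^x\Big[G\,f(X_0)g(X_t)\,
e^{-\frac{\alpha^2}2\qD(I[0,t])}\Big].$$

\begin{lemma}\label{dia}
We have $|\langle G\rangle_t(\Phi,\Psi)|\le
[G]_t(\|\Phi(\cdot)\|,\|\Psi(\cdot)\|)$.
\end{lemma}
\proof
Let $\mathcal F$ be the $\sigma$-field generated by all $\AEu(j_0u)$ and
$\AEu(j_tu')$. The functions $J_0\Phi(x)$ and $J_t\Psi(y)$ are
$\mathcal F$-measurable. The variable $\AEu(f)$ is the sum of an
$\mathcal F$-measurable variable and an independent centered Gaussian of
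variance $\qD(f)$. Integrate out the latter and apply the Schwarz inequality.
\qed

The weight in $[G]_t$ is positive, so $[G]_t$ is monotone in $G$. Since the
weight is at most one, we also have the usual inequality
\begin{equation}\label{usual}
\|(e^{-tH}\Psi)(x)\|\le\big(e^{-t(h+V)}\|\Psi(\cdot)\|\big)(x).
\end{equation}

\subsection{The classical field}
For $\tau\in\mathbb N$ put
$$\sigma(k_0,k)=1_{\{|k_0|\le\tau,\,|k|\le\tau\}}\min\Big\{\tau,\
\Big(1+\frac1{\tau\omega}\Big)^{-2}
\frac{|\vp(k)|^2}{2\pi(\omega^2+k_0^2)}\Big\}.$$
Let $a(s,x)$ be the centered stationary $\R^d$-valued Gaussian field on
$\R^{1+d}$ with spectral density $\sigma(k_0,k)D(k)$. It is smooth, and
$\nabla_x\cdot a=0$. We write $\E_a$ and $\mathbb P_a$ for its expectation and
its law. By monotone convergence,
\begin{equation}\label{Mtau}
M_\tau^2:=\E_a|a(0,0)|^2=(d-1)\int\sigma\,dk_0dk\ \uparrow\ M^2
\qquad(\tau\to\infty).
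\end{equation}
Let $t\in\mathbb N$, $0<\beta\le|\alpha|$ and
$\theta(s)=\min\{1,s/\tau,(t-s)/\tau\}_+$. Define
$$a^\nu(s,x)=\beta\,\theta(t_j)\,a(t_j,x)\quad(t_j\le s<t_{j+1}),\qquad
\phi_\nu=\sum_j\int_{T_{t_j}}^{T_{t_{j+1}}}a^\nu(t_j,B_r)\cdot dB_r .$$

\begin{lemma}\label{compare}
For bounded $G\ge0$,
\begin{equation}\label{comp}
[G]_t(f,g)\le\liminf_{\nu\to\infty}\E_a\int dx\,
\E^x\big[G\,f(X_0)g(X_t)\,e^{-i\phi_\nu}\big].
\end{equation}
\end{lemma}
\proof
For $\omega>0$ and finitely many $s_i\in\R$ and $z_i\in\mathbb C$, we have
$$\sum_{i,j}\bar z_iz_je^{-\omega|s_i-s_j|}
=\sup\Big\{\Big|\sum_iz_i\psi(s_i)\Big|^2\ \Big|\
\frac1{2\omega}\int(|\psi'|^2+\omega^2|\psi|^2)\,ds\le1\Big\},$$
because $e^{-\omega|s-s'|}$ is the reproducing kernel of the norm on the right.
Multiplication by $\theta$ increases this norm by a factor of at most
$1+1/(\tau\omega)$. So replacing $z_i$ by $\theta(s_i)z_i$ increases the
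left-hand side by a factor of at most $(1+1/(\tau\omega))^2$.

We apply this, for each $k$ and each vector component, to $I_\nu-j_0u-j_tu'$.
Put $z_j(k)=D(k)\int_{T_{t_j}}^{T_{t_{j+1}}}e^{-ik\cdot B_r}dB_r$. Since
$\theta(0)=\theta(t)=0$, the terms with $u$ and $u'$ disappear, and
\begin{align*}
\qD(I_\nu)&\ge\frac12\int\frac{|\vp|^2}\omega\Big(1+\frac1{\tau\omega}\Big)^{-2}
\sum_{i,j}\theta(t_i)\theta(t_j)e^{-\omega|t_i-t_j|}\,\bar z_i\cdot z_j\,dk\\
&\ge\int\sigma(k_0,k)\Big|\sum_j\theta(t_j)e^{-ik_0t_j}z_j(k)\Big|^2dk_0dk .
\end{align*}
For almost every path, $\phi_\nu$ is a centered Gaussian under $\mathbb P_a$
whose variance is $\beta^2$ times the last integral. Hence
$e^{-\alpha^2\qD(I_\nu)/2}\le\E_a e^{-i\phi_\nu}$. Finally $\qD^{1/2}$ is a
continuous seminorm, so $\qD(I_\nu)\to\qD(I[0,t])$ in probability. Dominated
convergence and Fubini's theorem give \eqref{comp}.
\qed

Let $Y$ be a bounded potential and $0\le s\le s'\le t$. Divide $[s,s']$ into the
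intervals on which $a^\nu$ is constant in time. Let $U_Y(s,s')$ be the product,
with earlier times on the left, of the semigroups on $L^2(\R^d)$ generated by
$\sqrt{(p-a^\nu)^2+m^2}-m+Y$ over these intervals. By the Feynman-Kac formula
for a classical vector potential \cite{hil12}, the integral over $x$ in
\eqref{comp} equals $(f,U_Y(0,t)g)$ when $G=e^{-\int_0^tY(X_s)ds}$. Products of
such operators correspond to products of functionals, and
\begin{equation}\label{diaU}
|U_Y(s,s')g|\le e^{-(s'-s)(h+Y)}|g| .
\end{equation}
The same bound holds for the adjoint.

\section{Agmon type estimates}\label{sec4}
\subsection{A weighted estimate in space-time}
\begin{lemma}\label{agmon}
Let $L_s=(p-\mathsf a_s)^2+m^2$, where $\mathsf a_s$ is a smooth vector potential
which is piecewise constant in $s$. Let $w(s,x)\ge0$ be bounded, with
$L_s\ge w(s,\cdot)^2$ for a.e.\ $s$. Let $F(s,x)$ be real, bounded and Lipschitz,
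with $|\partial_sF|^2+|\nabla_xF|^2\le w^2$ a.e. Let $Y\ge0$ be bounded and let
$u'=-(\sqrt{L_s}-m+Y)u$. Then
$$\|e^{F(s)-ms}u(s)\|^2+2\int_0^s\|Y^{1/2}e^{F(r)-mr}u(r)\|^2dr
\le\|e^{F(0)}u(0)\|^2 .$$
\end{lemma}
\proof
Fix $s$ and put $\gamma=w^2-|\nabla_xF|^2$, so that
$\gamma\ge|\partial_sF|^2$. Let $u\in D(\sqrt L)$, $z>0$ and $g=(L+z)^{-1}u$.
Agmon's identity gives
$$\mathcal J:={\rm Re}\,(e^{2F}u,g)
=\|\sqrt L\,e^Fg\|^2+\int(z-|\nabla_xF|^2)e^{2F}|g|^2
\ge\int(\gamma+z)e^{2F}|g|^2 .$$
By the Schwarz inequality
$\mathcal J^2\le\mathcal J\int(\gamma+z)^{-1}e^{2F}|u|^2$. Hence
$\mathcal J\le\int(\gamma+z)^{-1}e^{2F}|u|^2$. (For matrices this is a standard
bound on the real part of an inverse \cite{mat92}.) We insert it into
$\sqrt Lu=\frac1\pi\int_0^\infty(u-z(L+z)^{-1}u)z^{-1/2}dz$ and obtain
$${\rm Re}\,(e^{2F}u,\sqrt Lu)\ge\int\sqrt\gamma\,e^{2F}|u|^2
\ge\int|\partial_sF|\,e^{2F}|u|^2 .$$
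Therefore $\frac d{ds}\|e^{F-ms}u\|^2\le-2\|Y^{1/2}e^{F-ms}u\|^2$ for a.e.\ $s$.
Integration gives the lemma.
\qed

\subsection{Good cubes and first passage percolation}
Fix $\tau$ with $M_\tau>0$. For $\ell\in\mathbb N$ we tile $\R^{1+d}$ by the
closed cubes $Z=\ell(z+[0,1]^{1+d})$, $z\in\mathbb Z^{1+d}$. We write
$Z=\mathcal I\times\Delta$, where $\mathcal I$ is a time interval, and we put
$Z_0=[0,\ell]^{1+d}$.

\begin{lemma}\label{good}
Let $0<\eta<1/3$ and $\delta>0$. There are $\ell\in\mathbb N$, $\beta_0>0$ and a
division of the cubes into good and bad ones, depending on $a$, such that:
\begin{description}
\item[(1)] $\mathbb P_a(\text{all cubes of $\Gamma$ are bad})\le\delta^{|\Gamma|}$
for every finite set $\Gamma$ of cubes;
\item[(2)] if $\mathcal I\times\Delta$ is good, $s\in\mathcal I$,
$0<\beta\le\beta_0$ and $\psi\in H^1(\Delta)$, then
$$\|(p-\beta a(s,\cdot))\psi\|_{L^2(\Delta)}
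\ge(1-3\eta)\beta M_\tau\|\psi\|_{L^2(\Delta)} .$$
\end{description}
\end{lemma}
\proof See Appendix \ref{appA}.\qed

\begin{lemma}\label{fpp}
Let $0<\eta<1/3$. There is $\delta=\delta(\eta,d)>0$ such that Lemma
\ref{good} (1) implies the following. There is a random variable $\Xi\ge0$ with
$\E_ae^{\Xi}\le2$ such that every rectifiable curve which starts in $Z_0$, and
whose endpoints are at distance $R$, has length at least
$(1-\eta)R-\sqrt{d+1}\,\ell\,(1+2\Xi)$ outside the bad cubes.
\end{lemma}
\proof
Call two cubes adjacent if they intersect. Let $\Gamma$ be the set of cubes met
by the curve. It is connected and contains $Z_0$. Let $n_{\rm b}(\Gamma)$ be the
number of bad cubes in $\Gamma$, and let $\mathcal L$ be the length of the curve
outside the bad cubes. Projection onto the line through the endpoints gives
\begin{equation}\label{proj}
\mathcal L\ge R-\sqrt{d+1}\,\ell\,n_{\rm b}(\Gamma).
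\end{equation}
Cut the curve into successive arcs, each of which ends when it first reaches
distance $\ell$ from its initial point. Each arc meets at most $4^{d+1}$ cubes.
At most $1+\mathcal L/\ell$ arcs avoid the bad cubes. A cube met by any other arc
lies within distance $2\ell$ of a bad cube of $\Gamma$. Hence, with some
$c_1=c_1(d)$,
\begin{equation}\label{count}
|\Gamma|\le c_1(1+\mathcal L/\ell+n_{\rm b}(\Gamma)).
\end{equation}
Put $\gamma=\eta/(2\sqrt{d+1}\,c_1)$ and
$\Xi=\sup_{\Gamma'}(n_{\rm b}(\Gamma')-\gamma|\Gamma'|)_+$, where $\Gamma'$ runs
over the finite connected sets containing $Z_0$. Since $\gamma c_1\le1/2$,
\eqref{count} yields $n_{\rm b}(\Gamma)\le1+2\gamma c_1\mathcal L/\ell+2\Xi$.
Then \eqref{proj} gives
$(1+\eta)\mathcal L\ge R-\sqrt{d+1}\,\ell(1+2\Xi)$, which implies the asserted
bound.

There are at most $c_2^n$ sets $\Gamma'$ with $n$ elements, where $c_2=c_2(d)$.
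Choose $\vartheta\ge1$ with $e^{\vartheta\gamma}\ge4c_2$, and put
$\delta=e^{-\vartheta}$. Expanding the product
$\prod_{Z\in\Gamma'}(1+(e^\vartheta-1)1_{\{Z\text{ bad}\}})$ we get
$\E_ae^{\vartheta n_{\rm b}(\Gamma')}\le2^{|\Gamma'|}$. Thus
$\E_ae^{\vartheta\Xi}\le1+\sum_{n\ge1}(2c_2e^{-\vartheta\gamma})^n\le2$.
\qed

From now on $C$ and $C'$ denote cubes of the unit lattice in $\R^d$.

\begin{proposition}\label{key}
Let $0<\epsilon<1$. There are $\tau\in\mathbb N$ and $\alpha_\epsilon>0$,
depending only on $\epsilon,d,\vp$, with the following property. Let
$\alpha\ne0$ and $\beta=\min\{|\alpha|,\alpha_\epsilon\}$, and let $m_*$ be given
by \eqref{mstar}. For every $C$ and every integer $t_0\in[\tau,t-\tau]$ there is
a random variable $\zeta$ with $\E_ae^{2\zeta}\le4$ such that
\begin{equation}\label{keyest}
\|\mathcal E_su(s)\|^2+2\int_0^s\|Y^{1/2}\mathcal E_ru(r)\|^2dr
\le e^{2\zeta}\|f\|^2,\qquad
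\mathcal E_s(x)=e^{m_*\sqrt{s^2+\dist(x,C)^2}-ms}.
\end{equation}
Here $f$ is supported in $C$, $Y\ge0$ is bounded, $\nu$ is arbitrary, and
either $u(s)=U_Y(t_0,t_0+s)^*f$ with $t_0+s\le t-\tau$, or
$u(s)=U_Y(t_0-s,t_0)f$ with $t_0-s\ge\tau$.
\end{proposition}
\proof
By \eqref{Mtau} we can choose $\eta$ and $\tau$ with
$(1-\eta)^2(1-3\eta)^2M_\tau^2\ge(1-\epsilon)M^2$. Take $\delta$ from Lemma
\ref{fpp}, and then $\ell$ and $\beta_0$ from Lemma \ref{good}. Put
$\alpha_\epsilon=\min\{\beta_0,(4\sqrt{d+1}\,\ell M_\tau)^{-1}\}$. By
stationarity we may translate the tiling by an integer vector so that
$\{t_0\}\times C\subset Z_0$.

Let $m_1^2=m^2+(1-3\eta)^2\beta^2M_\tau^2$. Let $w=m$ on the union of the bad
cubes and $w=m_1$ elsewhere. On $[\tau,t-\tau]$ we have $\theta=1$, and the
subdivision $(t_j)$ contains the integers. So summing Lemma \ref{good} (2) over
the spatial cubes gives $(p-a^\nu(s))^2+m^2\ge w(s,\cdot)^2$ for a.e.\
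$s\in[\tau,t-\tau]$.

Let $\mathsf d(s,x)$ be the infimum of the lengths, weighted with $w$, of the
curves from $\{t_0\}\times C$ to $(s,x)$. It is Lipschitz, vanishes on
$\{t_0\}\times C$, and satisfies $|\nabla_{s,x}\mathsf d|\le w$ a.e. Put
$\zeta=\beta M_\tau\sqrt{d+1}\,\ell(1+2\Xi)$. Then $2\zeta\le\frac12+\Xi$, and so
$\E_ae^{2\zeta}\le4$. Since $m_1-m\le\beta M_\tau$, Lemma \ref{fpp} gives
$$\mathsf d(t_0\pm s,x)\ge\big(m+(1-\eta)(m_1-m)\big)
\sqrt{s^2+\dist(x,C)^2}-\zeta .$$
Moreover
$(m+(1-\eta)(m_1-m))^2\ge m^2+(1-\eta)^2(m_1^2-m^2)\ge m_*^2$.
Apply Lemma \ref{agmon} with $F(s,x)=\min\{\mathsf d(t_0\pm s,x),n\}$ and let
$n\to\infty$.
\qed

\section{Fall-off of bound states}\label{sec5}
In this section $\alpha\ne0$, $m\ge0$ and $V\in\mathscr V$. We fix $\epsilon$ and
take $\tau$, $\beta$ and $m_*$ from Proposition \ref{key}.

\subsection{A comparison Hamiltonian}
Choose a real number $b<V_\infty$, a ball $\OO$ centered at the origin outside of
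which $V\ge b$, and $\Lambda\ge0$. Put
$$Y=(b-V)_+,\qquad W=2Y+\Lambda1_\OO .$$
Both functions vanish outside $\OO$, and
\begin{equation}\label{VW}
V\ge b-Y,\qquad V+W\ge b+W/2 .
\end{equation}
The potential $Y$ is form bounded with respect to $h$ with relative bound less
than one. In particular $Y\in L^1$. Let $H'$ be the SRPF Hamiltonian with
potential $V+W$, and put
$$S=e^{-H},\qquad S'=e^{-H'},\qquad K_n=S'^n(S-S')e^{-\tau H}.$$

\begin{lemma}\label{Kn}
There is $c$ such that for all $C$ and $n\ge0$,
\begin{align}
\|1_CK_n\|&\le c\exp\Big(n(m-b)-m_*\sqrt{n^2+\dist(C,\OO)^2}\Big),\label{K1}\\
\|1_CS'^ne^{-\tau H}\|&\le c\exp\big(n(m-b-m_*)\big).\label{K2}
\end{align}
\end{lemma}
\proof
Put $t_0=n+1+\tau$ and $t=2t_0$. By (F2),
$\|1_CK_n\Phi\|^2=\langle G_-1_C(X_{t_0})G_+\rangle_t(\Phi,\Phi)$. Here, with
$X_r^\pm=X_{t_0\pm r}$,
$$G_\pm=\int_n^{n+1}e^{-\int_0^s(V+W)(X^\pm_r)dr}\,W(X^\pm_s)\,
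e^{-\int_s^{t_0}V(X^\pm_r)dr}\,ds .$$
By \eqref{VW}, $G_\pm\le e^{-bt_0}\tilde G_\pm$, where
$$\tilde G_\pm=\int_n^{n+1}e^{-\frac12\int_0^sW(X^\pm_r)dr}\,W(X^\pm_s)\,
e^{\int_s^{t_0}Y(X^\pm_r)dr}\,ds .$$
By Lemma \ref{dia} it suffices to estimate
$[\tilde G_-1_C(X_{t_0})\tilde G_+]_t(g,g)$ with $g=\|\Phi(\cdot)\|$. We replace
$Y$ by $\min\{Y,l\}$, also in the definition of $W$. The constants below do not
depend on $l$, so Fatou's lemma removes the truncation afterwards.

Lemma \ref{compare} now gives the upper bound
$\liminf_\nu\E_a|(g,\mathcal R_-1_C\mathcal R_+g)|$, where
\begin{align*}
\mathcal R_+&=\int_n^{n+1}U_{W/2}(t_0,t_0+s)\,W\,U_{-Y}(t_0+s,t)\,ds,\\
\mathcal R_-&=\int_n^{n+1}U_{-Y}(0,t_0-s)\,W\,U_{W/2}(t_0-s,t_0)\,ds .
\end{align*}
As forms, $W\le c(h-Y+c)$. Since $t_0-s\in[\tau,\tau+1]$, \eqref{diaU} gives
$$\|W^{1/2}U_{-Y}(t_0+s,t)\|\le\|W^{1/2}e^{-(t_0-s)(h-Y)}\|\le c .$$
Let $f$ be supported in $C$ and put $u(s)=U_{W/2}(t_0,t_0+s)^*f$. The integral
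term in \eqref{keyest} yields
$$|(f,\mathcal R_+g)|\le c\|g\|\Big(\int_n^{n+1}\|W^{1/2}u(s)\|^2ds\Big)^{1/2}
\le c\,e^{\zeta+mn-m_*\sqrt{n^2+\dist(C,\OO)^2}}\|f\|\|g\| .$$
This bounds $\|1_C\mathcal R_+\|$. The same bound for $\|\mathcal R_-1_C\|$
follows with $u(s)=U_{W/2}(t_0-s,t_0)f$. Since $\E_ae^{2\zeta}\le4$, we obtain
\eqref{K1}.

For \eqref{K2} repeat the argument with $t_0=n+\tau$ and
$\tilde G_\pm=\exp(\int_n^{t_0}Y(X_r^\pm)dr)$. Then
$\mathcal R_+=U_0(t_0,t_0+n)U_{-Y}(t_0+n,t)$, and $\mathcal R_-$ is analogous.
The first term in \eqref{keyest} bounds both by $ce^{\zeta+(m-m_*)n}$ after
multiplication by $1_C$.
\qed

The operator $S$ is boundedly invertible on ${\rm Ran}P_E$. By telescoping,
\begin{equation}\label{tele}
P_E=\sum_{n=0}^{l-1}K_ne^{(n+1+\tau)H}P_E+S'^le^{lH}P_E,\qquad l\ge1 .
\end{equation}
If the last term, multiplied by $1_C$, tends to zero as $l\to\infty$, then
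\begin{equation}\label{sum}
\|1_CP_E\|\le c\sum_{n\ge0}e^{nE}\|1_CK_n\| .
\end{equation}
Note also that a bound $\|1_CP_E\|\le ce^{-\kappa'\dist(C,\OO)}$ for all $C$
implies that $e^{\kappa|x|}P_E$ is bounded for every $\kappa<\kappa'$.

\subsection{Exponential decay}
\begin{theorem}\label{main}
{\bf (Fall-off below the ionization threshold)}
Let $\alpha\ne0$, $m\ge0$ and $V\in\mathscr V$.
\begin{description}
\item[(1)] If $E<\Sigma$, then $e^{\kappa|x|}P_E$ is bounded for some $\kappa>0$.
\item[(2)] If $E>\Sigma$, then $\inf_R\|1_{\{|x|\ge R\}}P_E\|>0$.
\end{description}
\end{theorem}
\proof
(1) By Lemma \ref{ims} we can choose $\OO$ and $\Lambda$ such that
$\inf\spec(H+\Lambda1_\OO)>E$. Then $E':=\inf\spec(H')>E$. The last term in
\eqref{tele} tends to zero, so \eqref{sum} holds. We have
$\|K_n\|\le ce^{-nE'}$. The geometric mean of this bound and \eqref{K1} gives,
for $0<\vartheta<1$,
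$$e^{nE}\|1_CK_n\|\le
c\,e^{n(E-(1-\vartheta)E'+\vartheta(m-b))}e^{-\vartheta m_*\dist(C,\OO)} .$$
For small $\vartheta$ this is summable in $n$. Since $m_*>0$, (1) follows.

(2) Let $\Sigma<E_1<E$. For every $R$ there is a unit vector $\Psi$ which
vanishes for $|x|<R$ and satisfies $(\Psi,H\Psi)\le E_1$. Then
$E_1\ge E_0\|P_E\Psi\|^2+E(1-\|P_E\Psi\|^2)$. Hence
$\|P_E1_{\{|x|\ge R\}}\|^2\ge(E-E_1)/(E-E_0)$.
\qed

\begin{theorem}\label{rate}
{\bf (Decay rate)}
Let $\alpha\ne0$, $m\ge0$, $V\in\mathscr V$ and $0<\epsilon<1$. Let $m_*$ be given
by \eqref{mstar}. If $\kappa\geq0$ and
$$\kappa^2+(E+m-V_\infty)_+^2<m_*^2,$$
then $e^{\kappa|x|}P_E$ is bounded. In particular
$\Sigma\ge V_\infty+m_*-m$.
\end{theorem}
\proof
Choose $b<V_\infty$ and $\kappa'\in(\kappa,m_*)$ such that
$E+m-b<\sqrt{m_*^2-\kappa'^2}$. Take $\Lambda=0$. By \eqref{K2},
$\|1_CS'^le^{lH}P_E\|\le ce^{l(E+m-b-m_*)}\to0$. So \eqref{sum} holds. The
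Schwarz inequality gives
$m_*\sqrt{n^2+r^2}\ge\kappa'r+n\sqrt{m_*^2-\kappa'^2}$. Hence \eqref{K1} yields
$\|1_CP_E\|\le ce^{-\kappa'\dist(C,\OO)}$. The last assertion follows from
Theorem \ref{main} (2).
\qed

\begin{theorem}\label{pointwise}
{\bf (Pointwise fall-off)}
Let $V\in\mathscr V$ and suppose that $e^{\kappa|x|}P_E$ is bounded. Then there
are $c$ and $R$ such that all $\Psi\in{\rm Ran}P_E$ satisfy
$$\|\Psi(x)\|_{L^2(\mathscr Q)}\le c\,e^{-\frac{2\kappa}{d+2}|x|}\|\Psi\|
\qquad\text{for a.e.\ }|x|\ge R .$$
\end{theorem}
\proof
Let $0<\delta\le1$ and $g(y)=\|(e^{\delta H}\Psi)(y)\|$. Then
$\|e^{\kappa|y|}g\|\le c\|\Psi\|$. By \eqref{usual}, \eqref{VW} and Duhamel's
formula,
$$e^{-|b|}\|\Psi(x)\|\le(e^{-\delta h}g)(x)
+\int_0^\delta\big(e^{-sh}Ye^{-(\delta-s)(h-Y)}g\big)(x)\,ds .$$
By \eqref{density} the kernel of $e^{-sh}$, $s\le1$, is at most
$cs(s^2+|x-y|^2)^{-(d+1)/2}$. Splitting the integral at $|x-y|=1$, we see that
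the first term is at most $c(\delta^{-d/2}e^{-\kappa|x|}+\delta)\|\Psi\|$.

For the second term note that, for $r\le1$,
$$\|Ye^{-r(h-Y)}g\|_{L^1}\le\|Y\|_{L^1}^{1/2}\|Y^{1/2}e^{-r(h-Y)}g\|
\le cr^{-1/2}\|g\| .$$
If $\dist(x,\OO)\ge1$, the second term is therefore at most $c\delta\|\Psi\|$.
On the shell $j\le|x|<j+1$ take $\delta=e^{-2\kappa j/(d+2)}$.
\qed

A bound state with a relativistic Kato-class potential is bounded in $x$
\cite[Lemma 5.8]{hir14}. In that case the estimate holds with $R=0$.

\section{Decay exponent of the ground state}\label{sec6}
Suppose that $H$ has a ground state $\gr$, and define
$$\kappa(\gr)=\sup\{\kappa\ge0\,|\,e^{\kappa|x|}\gr\in\mathscr H\}.$$
Let $c_d=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d-1}2))$, so that $c_3=1/2$.
Since $d\ge3$, $c_d$ is the maximum of the density of one coordinate of a
uniformly distributed unit vector in $\R^d$.

\begin{assumption}\label{ass2}
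{\rm $\vp/\omega\in L^2(\R^d)$, $V\in\mathscr V$, and
$\sup_xe^{-\delta|x|}V_+(x)<\infty$ for every $\delta>0$.}
\end{assumption}

\subsection{Second moment of a long jump}
Fix $t,\delta,\mathsf v>0$. Put $I'=I[t,t+\delta]$ and $S'=T_{t+\delta}-T_t$; in
this section $S$ and $S'$ denote Brownian times. Let $\tilde\E$ refer to the
following modified law. A vector $v$ is chosen uniformly on the sphere
$|v|=\mathsf v$, and
$$B_{T_t+r}=B_{T_t}+\tilde B_r+rv,\qquad 0\le r\le S',$$
where $\tilde B$ is an independent standard Brownian motion. The subordinator and
the earlier part of $B$ are unchanged.

\begin{lemma}\label{second}
We have $\tilde\E[\qE(I')\,|\,T]\le S'\gamma(\vp)$, where
$$\gamma(\vp)=\tfrac{d-1}2\|\vp/\sqrt\omega\|^2
+\pi c_d\mathsf v\|\vp/\omega\|^2 .$$
\end{lemma}
\proof
By Fatou's lemma it suffices to treat the approximations \eqref{current}. Fix
$k\neq0$ and choose unit vectors $\mathbf e_s$ in a Hilbert space with
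$(\mathbf e_s,\mathbf e_{s'})=e^{-\omega|s-s'|}$. Let
$\mathbf e(r)=\mathbf e_{t_j}$ for $T_{t_j}\le T_t+r<T_{t_{j+1}}$. The value of
$\qE$ on the approximation is the integral over $k$ of $|\vp|^2/(2\omega)$ times
$$\Big\|\int_0^{S'}e^{-ik\cdot(\tilde B_r+rv)}\,\mathbf e(r)\otimes
D(k)(d\tilde B_r+v\,dr)\Big\|^2 .$$
The processes $D(k)\tilde B$ and $k\cdot\tilde B$ are independent. So for fixed
$v$ the expectation of this expression is
$$(d-1)S'+|D(k)v|^2\,\E\Big\|\int_0^{S'}e^{-irk\cdot v}
e^{-ik\cdot\tilde B_r}\mathbf e(r)\,dr\Big\|^2 .$$
Regard the last expectation as a function of the real variable $k\cdot v$. By
Plancherel's theorem its integral is $2\pi S'$. The density of $k\cdot v$ is at
most $c_d/(\omega\mathsf v)$. Hence the average of the second term over $v$ is at
most $2\pi c_d\mathsf vS'/\omega$.
\qed

\subsection{Optimality of the rate}
\begin{theorem}\label{lower}
{\bf (Upper bound on the decay exponent)}
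Suppose Assumption \ref{ass2}. For all $\alpha\in\R$ and $m\ge0$, a ground state
satisfies
$$\kappa(\gr)\le\sqrt{m^2+\alpha^2M^2}
+\frac{\pi c_d}2\alpha^2\|\vp/\omega\|^2 .$$
\end{theorem}
\proof
{\it Step 1: a lower bound for the integrand.}
Let $\Phi=\Theta\gr>0$. Choose a bounded set $\mathcal D\subset\R^d$ of positive
measure on which $(1,\Phi(y))$ is bounded away from zero and $\|\Phi(y)\|$ is
bounded. Let $f$ be real and $g=j_0^*f$. We have
$$J_0^*e^{-i\alpha\AEu(f)}1=e^{-\alpha^2\qE(f)/2}:\!e^{-i\alpha A(g)}\!:,\qquad
\Theta:\!e^{-i\alpha A(g)}\!:\ =e^{\alpha A(g)-\alpha^2\qM(g)/2}.$$
Hence
$$\big(J_0\gr(y),e^{-i\alpha\AEu(f)}1\big)
=e^{-\frac{\alpha^2}2(\qE(f)+\qM(g))}\big(\Phi(y),e^{\alpha A(g)}\big)\ge0 .$$
Apply Jensen's inequality to the probability measure on $\mathscr Q$ with density
$\Phi(y)/(1,\Phi(y))$. For $y\in\mathcal D$ it gives
$(\Phi(y),e^{\alpha A(g)})\ge c\,e^{-c'|\alpha|\qM(g)^{1/2}}$. Thus
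\begin{equation}\label{integrand}
\big(J_0\gr(y),e^{-i\alpha\AEu(f)}1\big)\ge c\,e^{-\alpha^2Q(f)},\qquad
Q(f)=\tfrac12\qE(f)+\qM(j_0^*f).
\end{equation}

{\it Step 2: the event of one long jump.}
Fix $\mathsf v,\eta>0$, and fix $t$ so large that
$\gamma(e^{-t\omega}\vp)\le\eta$. For large $S$ put
$$\delta=\Big(1+\sup_{|x|\le2\mathsf vS}V_+(x)\Big)^{-1},\qquad
\mathcal A=\{x\,|\,\mathsf vS-2S^{2/3}\le|x|\le2\mathsf vS\}.$$
By Assumption \ref{ass2}, $\delta=e^{-o(S)}$. Under the modified law consider the
independent events
$$\Omega_1=\Big\{T_t\le1,\ \sup_{r\le T_t}|B_r-B_0|\le1\Big\},\qquad
\Omega_2=\{S\le S'\le S+1\},$$
$$\Omega_3=\Big\{\sup_{r\le S+1}|\tilde B_r|\le S^{2/3}\Big\},$$
and let $\Omega$ be their intersection. The probability of $\Omega_1$ is a
positive constant. That of $\Omega_2$ is at least $e^{-m^2S/2-o(S)}$ by
\eqref{density}. That of $\Omega_3$ tends to one.

Let $X_0\in\mathcal D$ and let $S$ be large. On $\Omega$ we have
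$X_{t+\delta}\in\mathcal A$ and $\int_0^{t+\delta}V(X_s)ds\le c$. Also on $\Omega$,
the density of the original law with respect to the modified one is
$$e^{-v\cdot\tilde B_{S'}-\mathsf v^2S'/2}\ge e^{-\mathsf v^2S/2-o(S)} .$$

{\it Step 3: Jensen's inequality.}
Let $I=I[0,t]+I'$. Since $j_0^*I'=j_t^*e^{-t\omega}I'$, we have
$\qM(j_0^*I')\le\qE(e^{-t\omega}I')$. Therefore
$$Q(I)\le\tfrac{1+\eta}2\qE(I')+2\qE(e^{-t\omega}I')+c_\eta\,\qE(I[0,t]).$$
By the It\^o isometry, the last term has a conditional expectation given $\Omega$
which is bounded in $S$. The first two terms are independent of $\Omega_1$, and
conditioning on $\Omega_3$ costs a factor of at most $1+o(1)$. So Lemma
\ref{second}, applied to $\vp$ and to $e^{-t\omega}\vp$, gives
$$\tilde\E[Q(I)\,|\,\Omega]\le
S\big(\tfrac{1+\eta}2\gamma(\vp)+2\eta\big)+o(S).$$
Now represent $(\gr,e^{-(t+\delta)H}1_{\mathcal A}\otimes1)$ by (F2). The
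integrand is nonnegative, so we may restrict it to $X_0\in\mathcal D$ and to
$\Omega$. By \eqref{integrand}, Step 2 and Jensen's inequality,
$$e^{-(t+\delta)E_0}(\gr,1_{\mathcal A}\otimes1)\ge
\exp\Big(-\frac S2\big(\mathsf v^2+m^2+(1+\eta)\alpha^2\gamma(\vp)
+4\alpha^2\eta\big)-o(S)\Big).$$
If $e^{\kappa|x|}\gr\in\mathscr H$, the left-hand side is at most
$e^{-\kappa\mathsf vS+o(S)}$. Letting $S\to\infty$ and then $\eta\to0$, we obtain
$$\kappa\le\frac{\mathsf v^2+m^2+\alpha^2M^2}{2\mathsf v}
+\frac{\pi c_d}2\alpha^2\|\vp/\omega\|^2 .$$
Take the infimum over $\mathsf v>0$.
\qed

\begin{corollary}\label{limit}
{\bf (Weak coupling limit)}
Let $m=0$. Suppose Assumption \ref{ass2} and $\inf\spec(|p|+V)<V_\infty$. Suppose
that $H$ has a ground state for small $\alpha\ne0$. Then
$$\lim_{\alpha\to0}\frac{\kappa(\gr)}{|\alpha|}
=\sqrt{\frac{d-1}2}\,\|\vp/\sqrt\omega\| .$$
\end{corollary}
\proof
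For a unit vector $f\in L^2(\R^d)$, (F2) and dominated convergence give
$$e^{-E_0}\ge(f\otimes1,e^{-H}f\otimes1)\to(f,e^{-(|p|+V)}f)\qquad(\alpha\to0).$$
Hence $E_0<V_\infty$ for small $\alpha$. By Theorem \ref{rate},
$\kappa(\gr)\ge\sqrt{1-\epsilon}\,|\alpha|M$ for all sufficiently small $\alpha$,
and $\epsilon$ is arbitrary. Theorem \ref{lower} gives the opposite bound.
\qed

The spectral condition is automatic for confining potentials. For $d=3$ and,
e.g., $V(x)=\sqrt{1+|x|^2}$, the ground state exists for all $\alpha$ if in
addition $\omega^{3/2}\vp\in L^2$ \cite{hhs21}.

\section{Binding of a massless particle}\label{sec7}
\begin{theorem}\label{binding}
{\bf (Binding condition)}
Let $\alpha\ne0$ and $m\ge0$. Let $V\in\mathscr V$ with $V_\infty=0$, and suppose
that $V(x)\le-g(1+|x|)^{-\gamma}$ for some $g>0$ and $0<\gamma<2$. Then
$E_0<\inf\spec(H_0)\le\Sigma$.
\end{theorem}
\proof
Put $e_0=\inf\spec(H_0)$. The inequality $e_0\le\Sigma$ follows from
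$V_\infty=0$. Let $R$ be large, and take $\tau$ and $m_*$ from Proposition
\ref{key}. By (F3) there are unit vectors $\Psi'$ with $\Theta\Psi'\ge0$ for
which $(\Psi',e^{-H_0}\Psi')$ is arbitrarily close to $e^{-e_0}$. We choose one
such that $\Psi=e^{-\tau H_0}\Psi'$ satisfies
$$\|\Psi\|\ge\tfrac12e^{-\tau e_0},\qquad
(\Psi,e^{-H_0}\Psi)\ge(e^{-e_0}-R^{-2})\|\Psi\|^2 .$$
By (F3), $\mathsf P[G]=\langle G\rangle_1(\Psi,\Psi)$ defines a finite positive
measure on paths.

Put $f=e^{-\tau h}\|\Psi'(\cdot)\|$. Apply Lemmas \ref{dia} and \ref{compare}
with $t=2\tau+1$. Use \eqref{diaU} on the two outer time intervals and
\eqref{keyest} on the middle one. This gives
$$\mathsf P[X_0\in C,\,X_1\in C']\le
c\,e^{-m_*\dist(C,C')}\|1_Cf\|\,\|1_{C'}f\| .$$
Summation over $C$ and $C'$ yields $\mathsf P[|X_1-X_0|^2]\le c\|\Psi\|^2$, with
$c$ independent of $R$.

Let $\chi\ge0$ be smooth and supported in the unit ball, with $\|\chi\|=1$. Put
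$\chi_y(x)=R^{-d/2}\chi((x-y)/R)$ and $\phi=\int\chi_y(X_0)\chi_y(X_1)\,dy$. Then
$0\le1-\phi\le c|X_1-X_0|^2/R^2$. The Hamiltonian $H_y$ with potential
$V(\cdot-y)$ is unitarily equivalent to $H$ by translation invariance.

Let $\Omega=\{\sup_{s\le1}|X_s-X_0|\le R\}$ and $\delta_R=g(1+2R)^{-\gamma}$. If
$\chi_y(X_0)\ne0$, then $e^{-\int_0^1V(X_s-y)ds}\ge1+\delta_R1_\Omega$. Hence
\begin{align*}
e^{-E_0}\|\Psi\|^2&\ge\int(\chi_y\Psi,e^{-H_y}\chi_y\Psi)\,dy
\ge\mathsf P[(1+\delta_R1_\Omega)\phi]\\
&\ge\mathsf P[1]+\delta_R\mathsf P[\Omega]-cR^{-2}\|\Psi\|^2 .
\end{align*}
By Lemma \ref{dia} and the Schwarz inequality,
$\mathsf P[\Omega^c]\le\E^0[1_{\Omega^c}]\|\Psi\|^2=o(1)\|\Psi\|^2$ as
$R\to\infty$. Thus
$e^{-E_0}\ge e^{-e_0}+(e^{-e_0}-o(1))\delta_R-cR^{-2}$. Since $\gamma<2$, the
right-hand side exceeds $e^{-e_0}$ for large $R$.
\qed

\begin{example}
{\bf (Massless hydrogen like atom)}
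{\rm Let $d=3$, $m=0$ and $V(x)=-g/|x|$ with $0<g<2/\pi$. By Kato's inequality,
$V\in\mathscr V$ and $H\ge0$. At $\alpha=0$ we have $E_0=\Sigma=0$, and no
spectrum lies below the threshold. The bound
$\Sigma-E_0\ge-\inf\spec(h+V)$ of \cite{hs10} gives no information here, and the
hypothesis of \eqref{old} is never met. For every $\alpha\ne0$, Theorem
\ref{binding} gives $E_0<\Sigma$. By Theorems \ref{main} and \ref{pointwise},
all the nonzero subspaces ${\rm Ran}P_E$, $E_0<E<\Sigma$, are exponentially
localized.}
\end{example}

\section{Concluding remarks}\label{sec8}
For fixed $\alpha\ne0$ we have shown, under Assumption \ref{ass2} and the binding
condition, that $0<\kappa(\gr)<\infty$. We have identified $\kappa(\gr)$ only to
leading order, for $m=0$ and $\alpha\to0$. Its exact value at a fixed coupling is
not determined here. The sharp constant refers to the $L^2$ exponent; the
pointwise bound of Theorem \ref{pointwise} loses the factor $2/(d+2)$.

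The proofs use the absence of spin in Lemma \ref{good} (2) and in the diamagnetic
inequalities. They do not cover spin $1/2$, nor the critical Coulomb coupling
$g=2/\pi$.

\appendix
\section{Proof of Lemma \ref{good}}\label{appA}
For a vector field $f$ on a cube $\Delta$, let $\varrho_\Delta(f)$ be its
distance in $L^2(\Delta)$ from $\{\nabla\psi\,|\,\psi\in H^1(\Delta)\}$. This is
the norm of an orthogonal projection of $f$. For $Z=\mathcal I\times\Delta$ put
$$f_Z=\min_{s\in\mathcal I}\varrho_\Delta(a(s,\cdot)),\qquad g_Z=\max_Z|a| .$$

{\it Step 1: concentration.}
We can write $a=\mathcal S\xi$, where $\xi$ is a white noise and $\mathcal S$ is
the Fourier multiplier $((2\pi)^{d+1}\sigma)^{1/2}D(k)$. We use the following
standard facts \cite{bog98}. If a functional $\phi$ satisfies
$|\phi(a+\mathcal Su)-\phi(a)|\le L\|u\|$ for all $u\in L^2$, then
$${\rm Var}\,\phi\le L^2,\qquad
\mathbb P_a(\pm(\phi-\E_a\phi)\ge r)\le e^{-r^2/(2L^2)} .$$
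The function $\sigma$ is bounded and compactly supported. So by the Sobolev
inequality there is $L$, independent of $\ell$, such that the sum of
$\max|\mathcal Su|^2$ over all unit cubes of $\R^{1+d}$ is at most $L^2\|u\|^2$.
Consequently
$$\sum_{Z=\mathcal I\times\Delta}\max_{s\in\mathcal I}
\|\mathcal Su(s,\cdot)\|^2_{L^2(\Delta)}\le L^2\|u\|^2,\qquad
\sum_Z\max_Z|\mathcal Su|^2\le L^2\|u\|^2 .$$
Hence $\sum_{Z\in\Gamma}f_Z$ and $\sum_{Z\in\Gamma}g_Z$ have Lipschitz constants
at most $L|\Gamma|^{1/2}$.

{\it Step 2: the mean of $f_Z$.}
Let $k\ne0$ and let $e$ be a unit vector with $e\cdot k=0$. Choose
$\chi\in C_0^\infty(\Delta)$ with values in $[0,1]$ and with gradient bounded
uniformly in $\ell$, equal to one at distance at least $1$ from
$\partial\Delta$. The vector field with components
$$\sum_j\partial_j\Big(\chi\,\frac{e_ik_j-e_jk_i}{{\rm i}|k|^2}\,
e^{{\rm i}k\cdot x}\Big),\qquad i=1,\dots,d,$$
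is divergence free and compactly supported in $\Delta$. So it is orthogonal to
all gradients. It differs from $e\,e^{{\rm i}k\cdot x}$ by $O(\ell^{(d-1)/2})$ in
$L^2(\Delta)$. Therefore
$\ell^{-d}\varrho_\Delta(e\,e^{{\rm i}k\cdot x})^2\to1$ as $\ell\to\infty$, and
this quantity is at most one.

Put $y(s)=\varrho_\Delta(a(s,\cdot))$. By the spectral representation of $a$ and
dominated convergence, $\E_ay(s)^2=(M_\tau^2-o(1))\ell^d$. By Step 1,
${\rm Var}\,y(s)\le L^2$. Thus $\bar y=\E_ay(s)=(M_\tau-o(1))\ell^{d/2}$.
Moreover $|y'(s)|\le\|\partial_sa(s,\cdot)\|_{L^2(\Delta)}$, which has second
moment $O(\ell^d)$. Since $d\ge3$,
$$\E_a\max_{[0,\ell]}(y-\bar y)^2\le L^2+2\int_0^\ell\E_a[|y-\bar y|\,|y'|]\,ds
=O(\ell^{1+d/2})=o(\ell^d).$$
It follows that $\E_af_Z\ge(1-\eta)M_\tau\ell^{d/2}$ for large $\ell$.

{\it Step 3: proof of (1).}
Put $K=\E_ag_Z+\eta M_\tau\ell^{d/2}$. Call $Z$ good if
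$f_Z\ge(1-2\eta)M_\tau\ell^{d/2}$ and $g_Z\le K$, and bad otherwise. By Steps 1
and 2, $n$ given cubes all violate the same one of these two conditions with
probability at most $\exp(-n\eta^2M_\tau^2\ell^d/(2L^2))$. If all cubes of
$\Gamma$ are bad, then at least half of them violate the same condition. So this
event has probability at most
$$2^{|\Gamma|+1}\exp\big(-|\Gamma|\eta^2M_\tau^2\ell^d/(4L^2)\big).$$
For large $\ell$ this is at most $\delta^{|\Gamma|}$. We fix such an $\ell$.

{\it Step 4: proof of (2).}
All norms are in $L^2(\Delta)$. Let $\|\psi\|=1$. We may suppose that
$\|(p-\beta a)\psi\|\le\beta M_\tau$. Then
$\|\nabla\psi\|\le\beta(M_\tau+K)$. Let $\psi_0$ be the mean of $\psi$. The
Poincar\'e inequality gives
$\|\psi-\psi_0\|\le\eta':=\ell\beta(M_\tau+K)$, and hence
$|\psi_0|\ell^{d/2}\ge1-\eta'$. Write
$$(p-\beta a)\psi=(p\psi-\beta\psi_0a)-\beta a(\psi-\psi_0).$$
Since $p\psi$ is a gradient,
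$$\|(p-\beta a)\psi\|\ge\beta|\psi_0|f_Z-\beta K\eta'
\ge\beta\big((1-\eta')(1-2\eta)M_\tau-K\eta'\big).$$
As $\eta'=O(\beta)$, the right-hand side is at least $(1-3\eta)\beta M_\tau$ for
all $\beta\le\beta_0$, if $\beta_0$ is small enough.
\qed

\section{Localization formula}
\begin{lemma}\label{ims}
Let $V\in\mathscr V$. There is $c$ such that for all $R>0$, $\Lambda\ge0$ and
$\OO\supset\{|x|\le2R\}$,
$$H+\Lambda1_\OO\ge\min\{E_0+\Lambda,\Sigma_R\}-c/R .$$
\end{lemma}
\proof
Choose real functions with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_j|\le c/R$,
such that $\chi_2=0$ for $|x|\le R$ and $\chi_1=0$ for $|x|\ge2R$. The operator
$e^{-tH_0}-\sum_j\chi_je^{-tH_0}\chi_j$ has the form $\langle G\rangle_t$, where
$$G=\frac12\sum_j|\chi_j(X_t)-\chi_j(X_0)|^2
\le c\min\{1,|X_t-X_0|^2/R^2\}.$$
By Lemma \ref{dia} and the Schwarz inequality its norm is at most
$$c\,\E[\min\{1,dT_t/R^2\}]\le2c\,\E[1-e^{-dT_t/R^2}]\le2c\sqrt{2d}\;t/R .$$
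Divide by $t$ and let $t\downarrow0$. It follows that each $\chi_j$ preserves the
form domain of $H_0$, and that $H_0\ge\sum_j\chi_jH_0\chi_j-c/R$. Adding
$V+\Lambda1_\OO$ we obtain
$$H+\Lambda1_\OO\ge\chi_1(H+\Lambda)\chi_1+\chi_2H\chi_2-c/R,$$
and the lemma follows.
\qed

\end{document}
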